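# Strong equilibria of nonatomic resource selection games: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gonczarowski and Tennenholtz showed that nonatomic resource selection games with continuous nondecreasing costs have strong equilibria, and that the equilibrium resource costs are unique even without continuity. They stated the same theorem for identity-dependent weights, deferring the proof. We prove the general theorem in about a page. Every limit of minimizers of the total exponentiated cost is a strong equilibrium, and a single coalition gives uniqueness. The proof uses no induction, potential function, fixed-point theorem or Hall-type theorem. We also give a closed formula for every equilibrium cost in the unweighted game, and correct a hypothesis in their theorem on super-strong equilibria.

## 1. The theorem

There are finitely many resources $j$ and player types $i$. Type $i$ has mass $\mu_i>0$ and a nonempty set $R_i$ of available resources. Put $M=\sum_i\mu_i$. Types of mass zero are discarded, and we ignore the trivial game with no types.

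A *profile* is a nonnegative matrix $s=(s_{ij})$ with row sums $\mu_i$ and with $s_{ij}=0$ for $j\notin R_i$. Type $i$ *uses* $j$ if $s_{ij}>0$. Our only standing assumption is:

> The cost $h_j(s)\in\mathbb R$ of resource $j$ depends only on column $j$ of $s$, and is nondecreasing in each entry of that column.

Gonczarowski and Tennenholtz [GT] study two special cases.

* In a **weighted game**, $h_j(s)=f_j(x_j(s))$, where $f_j:\mathbb R_+\to\mathbb R$ is nondecreasing. The *load* is $x_j(s)=\sum_{i:\,j\in R_i}w_{ij}(s_{ij})$, and the weights $w_{ij}$ are nonnegative, strictly increasing functions. This is their "I.D.-dependent weighting".
* A **standard game** is a weighted game with $w_{ij}(z)=z$.

A *plateau height* of $f_j$ is a value that $f_j$ takes more than once.

We use the equilibrium notions of [GT]. A profile $s$ is a *Nash equilibrium* if each type $i$ uses only resources of cost $c_i=\min_{j\in R_i}h_j(s)$. In a move from $s$ to a profile $u$, type $i$ *enters* $j$ if $u_{ij}>s_{ij}$, and *leaves* $j$ if $u_{ij}<s_{ij}$. A move from a Nash equilibrium $s$ to $u\ne s$ is

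* *profitable* if $h_j(u)<c_i$ whenever $i$ enters $j$;
* *weakly profitable* if $h_j(u)\le c_i$ whenever $i$ enters $j$, and $h_j(u)<c_i$ for some pair with $u_{ij}>0$.

A Nash equilibrium is *strong* if it has no profitable move, and *super-strong* if it has no weakly profitable move.

**Theorem.**

**(a)** If the costs $h_j$ are continuous, a strong equilibrium exists.

**(b)** All strong equilibria have the same resource costs. No continuity is needed.

**(c)** In a standard game, every Nash equilibrium $s$ is strong, so all Nash equilibria have the same resource costs. If no $h_j(s)$ is a plateau height of $f_j$, then $s$ is super-strong.

**(d)** In a weighted game with continuous weights, a strong equilibrium $s$ is super-strong if no $h_j(s)$ is a plateau height of $f_j$.

Parts (a)–(c) contain the main results of [GT], their Theorems 3.1–3.3, 4.1 and 4.2, with no added hypothesis. Part (d) is their Theorem 4.3 with continuity of the weights added. Section 5 shows that the statement is false without this addition.

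## 2. Previous work and what is new

**Standard games.** The proof in [GT] uses some fifteen lemmas. It develops a calculus of communicating vessels, proves a two-sided Hall-type theorem by nested induction, and removes the most expensive resources layer by layer.

A shorter route can be assembled from classical results. The potential of Beckmann, McGuire and Winsten [BMW] gives a Nash equilibrium, and the variational inequality [S] gives uniqueness of costs. A third argument shows that Nash equilibria are strong. Konishi, Le Breton and Weber [KLW] proved this equivalence, together with existence, for anonymous continuum games with partial rivalry. See also Milchtaich [M] and, for finitely many players, Holzman and Law-Yone [HL].

**Weighted games.** All three classical steps fail here. As [GT] observe, there is in general no potential, Nash equilibria can have different costs, and they need not be strong. They sketch an adaptation of their hydraulic method and defer the proofs. I know of no complete published proof. For a related model without a potential, Dupont, Petit and Séguret [DPS] obtain Nash equilibria from the Schauder–Tychonoff theorem.

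With finitely many players, strong equilibria are found by lexicographically minimizing a sorted cost vector [AFM, HKM, K]. Harks, Klimm and Möhring [HKM] allow identity-dependent costs and also treat splittable demands. In finite games they encode the lexicographic order by a sum of high powers of the costs.

Lexicographic minimization does not by itself prove (a), even for standard games. Take one type of mass $2$, with $f_1\equiv1$ and $f_2(x)=x$. The only Nash equilibrium has loads $(1,1)$, but the sorted resource costs are least at loads $(2,0)$. Sorting the players' costs instead means minimizing the mass that pays the top cost $1$. That mass is $2-x_2$ for $x_2<1$ and jumps to $2$ at $x_2=1$, so there is no minimizer.

**What is new.** The main contribution is the proof of (a) and (b), in Lemmas 1 and 2. It treats standard games, weighted games and non-additive costs together, with no separate case for plateaus. One inequality gives both the Nash property and stability against coalitions. The only outside fact used is compactness of the set of profiles.

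The function we minimize is a nonatomic version of the power sum in [HKM]. Sending an exponent to infinity is familiar from max-min fairness [MW]. The new point is that the limit is an exact strong equilibrium, even when no lexicographic minimizer is one.

I claim no novelty for the mass-counting idea behind (c). Nor do I claim to shorten the potential argument of [BMW], which together with (c) remains a very short existence proof for standard games alone. The claim of simplicity concerns the theorem at full strength.

## 3. Proof

### Existence

Assume that the costs are continuous. For each positive integer $N$, let $s^N$ minimize
$$\Phi_N(s)=\sum_{i,j}s_{ij}\,e^{N h_j(s)}$$
over the compact set of profiles. Pass to a subsequence along which $s^N$ converges to a profile $s$.

**Lemma 1.** If some type leaves resource $\ell$ in a move from $s$ to $u$, then some entered resource $j$ has $h_j(u)\ge h_\ell(s)$.

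*Proof.* Let $\delta=s_{i\ell}-u_{i\ell}>0$ for a type $i$ that leaves $\ell$, and let $E\neq\emptyset$ be the set of entered resources. We make almost the same move from $s^N$. Put
$$\lambda_N=\min\{s^N_{ij}/s_{ij}: s_{ij}>0\},\qquad u^N=s^N+\lambda_N(u-s),\qquad H_N=\max_{j\in E}h_j(u^N).$$
Since $s^N\ge\lambda_N s$, the matrix $u^N$ is a profile. Also $\lambda_N\to1$, so $u^N\to u$.

For every pair $(i,j)$,
$$u^N_{ij}\,e^{Nh_j(u^N)}\;\le\;\min(s^N_{ij},u^N_{ij})\,e^{Nh_j(s^N)}+u^N_{ij}\,e^{NH_N}.$$
Indeed, if $j\in E$, the second term on the right suffices. If $j\notin E$, then column $j$ of $u^N$ is at most column $j$ of $s^N$, and the first term suffices. Summing, and using minimality, we get
$$\Phi_N(s^N)\le\Phi_N(u^N)\le\Phi_N(s^N)-\lambda_N\delta\,e^{Nh_\ell(s^N)}+Me^{NH_N}.$$
Hence, for large $N$,
$$h_\ell(s^N)\le H_N+\frac1N\log\frac{M}{\lambda_N\delta}.$$
Letting $N\to\infty$ gives $h_\ell(s)\le\max_{j\in E}h_j(u)$. ∎

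**Proof of (a).** Suppose that type $i$ uses $\ell$ in $s$, and let $j\in R_i\setminus\{\ell\}$. Move mass $\varepsilon$ of this type from $\ell$ to $j$, apply Lemma 1, and let $\varepsilon\to0$. This gives $h_j(s)\ge h_\ell(s)$, so $s$ is a Nash equilibrium.

Now let $u\ne s$. Among the types that move, take one with the largest $c_i$. It leaves a resource of cost $c_i$, so by Lemma 1 some entered resource costs at least $c_i$ in $u$. A type entering that resource does not gain. Thus $s$ is strong. ∎

### Uniqueness

From now on, continuity is not assumed unless stated. Say that a nonempty set $A$ of resources *absorbs* a profile $u$ if every type with $R_i\cap A\neq\emptyset$ uses only resources of $A$ in $u$.

**Lemma 2.** If $s$ is a strong equilibrium and $A$ absorbs $u$, then $\max_{j\in A}h_j(s)\le\max_{j\in A}h_j(u)$.

*Proof.* Let $t=\max_{j\in A}h_j(s)$ and $B=\{j\in A:h_j(s)=t\}$. Suppose that $h_j(u)<t$ for all $j\in A$. Let the types that use some resource of $B$ in $s$ switch to their rows of $u$, while the other types stay. Call the resulting profile $v$.

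A switching type has access to $A$, so it lands in $A$. It has $c_i=t$, so all its available resources cost at least $t$ in $s$. It therefore lands in $B$. No other type uses $B$ in $v$, so
$$h_j(v)\le h_j(u)<t=h_j(s)\qquad\text{for all }j\in B.$$
Thus $v\ne s$ and the move is profitable, a contradiction. ∎

**Proof of (b).** Let $s$ be a strong equilibrium, $u$ any Nash equilibrium, and $j$ a resource. The set $A=\{\ell:h_\ell(u)\le h_j(u)\}$ contains $j$ and absorbs $u$. Lemma 2 gives $h_j(s)\le h_j(u)$. If $u$ is also strong, symmetry gives equality. ∎

This proves slightly more: a strong equilibrium is cheapest among all Nash equilibria on every resource at once.

### Nash, strong and super-strong equilibria

In a weighted game, say that $s$ has *minimal loads* if every profile $u$ with $x(u)\le x(s)$ coordinatewise has $x(u)=x(s)$.

**Lemma 3.** A Nash equilibrium $s$ with minimal loads is strong. If no $h_j(s)$ is a plateau height of $f_j$, it is super-strong.

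*Proof.* In any move from $s$ to $u$, a resource that nobody enters gains no load.

If the move is profitable and $i$ enters $j$, then $h_j(u)<c_i\le h_j(s)$, so $x_j(u)<x_j(s)$. Some resource is entered, and this contradicts minimality.

If the move is weakly profitable and $i$ enters $j$, then $h_j(u)\le c_i\le h_j(s)$. The plateau hypothesis gives $x_j(u)\le x_j(s)$. By minimality no load changes. Then no cost changes and nobody gains, a contradiction. ∎

**Proof of (c).** In a standard game the loads always sum to $M$, so every profile has minimal loads. Apply Lemma 3 and (b). ∎

**Proof of (d).** By Lemma 3 it suffices to show that $s$ has minimal loads. Suppose not. Among profiles $u$ with $x(u)\le x(s)$, choose one for which $A=\{j:x_j(u)<x_j(s)\}$ has the most elements. Then $A\ne\emptyset$.

The set $A$ absorbs $u$. Otherwise some type could shift a little mass from a resource $\ell\notin A$ to a resource $j\in A$. Continuity of the weights would keep $j$ in $A$, and strict monotonicity would add $\ell$ to $A$.

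The plateau hypothesis gives $h_j(u)<h_j(s)$ for all $j\in A$. This contradicts Lemma 2. ∎

### Payments and loads

Corollaries 3.1 and 4.1 of [GT] follow directly. The common cost vector $h$ determines each payment $c_i=\min_{j\in R_i}h_j$. It also determines $x_j$ whenever $h_j$ is not a plateau height of $f_j$.

In a standard game, suppose only that no two of the $f_j$ share a plateau height. Among the resources of a given cost $t$, all loads but at most one are then determined. Their sum is $\sum_{i:\,c_i=t}\mu_i$, so the remaining load is determined too.

## 4. Explicit costs

The proof in [GT] also yields a recursive formula for the equilibrium costs. This section, which is not needed for the Theorem, gives formulas without recursion and recovers theirs.

In the general model, every strong equilibrium $s$ satisfies
$$h_j(s)=\min\Big\{\max_{\ell\in A}h_\ell(u)\;:\;j\in A,\ A\text{ absorbs }u\Big\}.$$
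Lemma 2 gives "$\le$". Equality holds at $u=s$ and $A=\{\ell:h_\ell(s)\le h_j(s)\}$.

For standard games the profiles can be eliminated. For a set $A$, a nonempty set $S$ and $z\ge0$, put
$$m(A)=\sum_{i:\,R_i\subseteq A}\mu_i,\qquad W_S(z)=\sup\Big\{\min_{\ell\in S}f_\ell(y_\ell)\;:\;y\in\mathbb R_+^S,\ \sum_{\ell\in S}y_\ell=z\Big\}.$$
Thus $W_S(z)$ is the water level when volume $z$ is poured into the vessels of $S$. For example, $W_S(z)=z/|S|$ if every $f_\ell$ is the identity.

**Proposition.** In every Nash equilibrium of a standard game,
$$h_j=\max_{A\ni j}\ \min_{B\subseteq A\setminus\{j\}}\ W_{A\setminus B}\big(m(A)-m(B)\big).$$

This has the shape of the max-min formula of isotonic regression [ABERS]. The underlying level-set structure is that of Fujishige's lexicographically optimal bases [F].

*Proof.* Let $x$ be the equilibrium load vector, and write $x(S)=\sum_{\ell\in S}x_\ell$. Then
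$$z\ge x(S)\ \Rightarrow\ W_S(z)\ge\min_{\ell\in S}h_\ell,\qquad z\le x(S)\ \Rightarrow\ W_S(z)\le\max_{\ell\in S}h_\ell. \tag{1}$$
For the first implication, choose $y\ge x$ on $S$. For the second, note that every $y$ with sum $z$ has a coordinate $y_\ell\le x_\ell$.

Let $T$ be a set of the form $\{\ell:h_\ell\ge t\}$ or $\{\ell:h_\ell>t\}$. By the Nash property, a type uses a resource of $T$ only if $R_i\subseteq T$. Hence, for every $B\subseteq T$ and every $A$,
$$x(T\setminus B)\le m(T)-m(B),\qquad x(A\setminus T)\ge m(A)-m(A\cap T). \tag{2}$$

Take $A=T=\{\ell:h_\ell\ge h_j\}$. The first halves of (1) and (2) show that every allowed $B$ gives a value at least $h_j$. Conversely, given any $A\ni j$, take $T=\{\ell:h_\ell>h_j\}$ and $B=A\cap T$. The second halves show that this $B$ gives a value at most $h_j$. ∎

**The formula of [GT].** If $z$ can be split over $S$ so that all the $f_\ell(y_\ell)$ are equal, call their common value $\mathrm{Eq}_S(z)$. It equals $W_S(z)$, by the argument for (1) with this split in place of $x$. Put $\mathcal E(S)=\mathrm{Eq}_S(m(S))$. Call $S$ *admissible* if $\mathcal E(S)$ is defined and every nonempty $S'\subseteq S$ has $\mathrm{Eq}_{S'}(z)=\mathcal E(S)$ for some $z\le m(S)-m(S\setminus S')$.

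Let $P$ be the set of most expensive resources, and $h^*$ their cost. The formula of [GT] says that $h^*=\max_S\mathcal E(S)$, and that $P$ is the union of the admissible maximizers. Apply (1) and (2) with $T=P$:

* Since $m(S)\le x(S)$, with equality for $S=P$, we have $\mathcal E(S)\le h^*=\mathcal E(P)$ whenever $\mathcal E(S)$ is defined.
* The set $P$ is admissible: take $z=x(S')$.
* If $S\not\subseteq P$, then $W_{S\setminus P}(z)<h^*$ for all $z\le m(S)-m(S\cap P)$. So $S$ is not an admissible maximizer.

Deleting $P$ and the types confined to it leaves a Nash equilibrium of the remaining game, which gives their recursion.

**Finding an equilibrium.** Let the $f_j$ be continuous, and compute $h$ from the Proposition. The equilibria are exactly the profiles in which each type uses only its $h$-cheapest resources and each load $x_j$ lies in the closed interval $f_j^{-1}(h_j)$. This is a single transportation problem, and it is feasible by (a).

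## 5. Part (d) fails for discontinuous weights

Theorem 4.3 of [GT] is stated without any continuity assumption. Here is a counterexample.

Take two resources with $f_1(x)=f_2(x)=x$, and two types of mass $1$, each with access to both resources. Let $g(0)=0$ and $g(z)=3+z$ for $0<z\le1$, and set
$$w_{11}=w_{12}=w_{22}=g,\qquad w_{21}=g/2.$$
The weights are strictly increasing, and the $f_j$ have no plateau heights. Let $s$ put type $1$ on resource $1$ and type $2$ on resource $2$. Both costs are $4$, so $s$ is a Nash equilibrium.

A resource used by both types costs more than $4$. In a profitable move some type enters the other type's resource, so the other type must vacate it completely. That type then enters the first type's resource, which must be vacated too. The only candidate is therefore the full swap.

After the swap, type $1$ pays $4$ and type $2$ pays $2$. The swap is weakly profitable but not profitable. Hence $s$ is strong but not super-strong.

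## References

[ABERS] M. Ayer, H. D. Brunk, G. M. Ewing, W. T. Reid and E. Silverman, An empirical distribution function for sampling with incomplete information, *Ann. Math. Statist.* 26 (1955).

[AFM] N. Andelman, M. Feldman and Y. Mansour, Strong price of anarchy, *Games Econ. Behav.* 65 (2009).

[BMW] M. Beckmann, C. B. McGuire and C. B. Winsten, *Studies in the Economics of Transportation*, Yale University Press, 1956.

[DPS] A. Dupont, Q. Petit and A. Séguret, Non-potential congestion games with a continuum of players, arXiv:2610.18035 (2026).

[F] S. Fujishige, Lexicographically optimal base of a polymatroid with respect to a weight vector, *Math. Oper. Res.* 5 (1980).

[GT] Y. A. Gonczarowski and M. Tennenholtz, A hydraulic approach to equilibria of resource selection games, arXiv:1403.7605. Numbering follows the version dated June 5, 2016.

[HKM] T. Harks, M. Klimm and R. H. Möhring, Strong equilibria in games with the lexicographical improvement property, *Int. J. Game Theory* 42 (2013); arXiv:0909.0347.

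[HL] R. Holzman and N. Law-Yone, Strong equilibrium in congestion games, *Games Econ. Behav.* 21 (1997).

[K] N. S. Kukushkin, Strong equilibrium in games with common and complementary local utilities, MPRA Paper 55499 (2014).

[KLW] H. Konishi, M. Le Breton and S. Weber, Equilibria in a model with partial rivalry, *J. Econ. Theory* 72 (1997), 225–237.

[M] I. Milchtaich, Network topology and the efficiency of equilibrium, *Games Econ. Behav.* 57 (2006).

[MW] J. Mo and J. Walrand, Fair end-to-end window-based congestion control, *IEEE/ACM Trans. Networking* 8 (2000).

[S] M. J. Smith, The existence, uniqueness and stability of traffic equilibria, *Transportation Res. B* 13 (1979).
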